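\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\def\H{{\mathbf H}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\cZ{{\mathcal Z}}
\def\cS{{\mathcal S}}
\def\cB{{\mathcal B}}
\def\g{{\mathfrak g}}

\begin{document}

\title[Shears on an arbitrary ideal triangulation]{Zygmund vector fields and Weil--Petersson maps in shear coordinates on an arbitrary ideal triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize the Zygmund vector fields on the circle by their infinitesimal shears on any locally finite ideal triangulation of the hyperbolic plane. For $1<p<\infty$ we then show that the shears on any such triangulation give a real-analytic diffeomorphism from the $p$-integrable Teichm\"uller space onto an explicit Banach space. For the Farey tessellation and $p=2$, this is a necessary and sufficient condition for a shear function to define a Weil--Petersson homeomorphism.
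\end{abstract}

\maketitle

\section{Introduction}

Let $\tau$ be a locally finite ideal triangulation of the hyperbolic plane $\H$. An orientation preserving homeomorphism $h$ of the ideal boundary $S^1$ carries $\tau$ to another triangulation. The resulting change in the shear of each edge is the {\it shear function} $s_h:\tau\to\R$, which determines $h$ up to a M\"obius map. In the same way a vector field $V$ on $S^1$ has an {\it infinitesimal shear function} $\dot s_V:\tau\to\R$. Penner \cite{Pe} introduced these coordinates for the Farey tessellation $\F$ and asked how they reflect the regularity of $h$.

For $\F$, \v Sari\'c answered this question for quasisymmetric maps in \cite{Sa1} and for Zygmund vector fields in \cite{Sa2}. Write $\{e^v_n\}_{n\in\Z}$ for the {\it fan} with {\it tip} $v$, that is, for the edges ending at the vertex $v$ in their natural order.

\vskip .2 cm
\noindent {\bf Theorem 1.} \cite{Sa2} {\it A function $\dot s:\F\to\R$ is the infinitesimal shear function of a Zygmund vector field if and only if}
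\begin{equation}\label{eq:fan}
\sup_{v}\ \sup_{m\in\Z,\,k\geq 1}\Big|\sum_{|j|<k}\Big(1-\frac{|j|}{k}\Big)\dot s(e^v_{m+j})\Big|<\infty .
\end{equation}
\vskip .2 cm

The statement and its proof use the modular symmetry of $\F$. In a general triangulation a small disk may meet many edges from many different fans, and the infinitesimal shears of a Zygmund field need not be bounded. Our first result removes every assumption on the triangulation.

Fix a smooth even function $\kappa\geq0$, not identically zero, with support in $(-1/3,1/3)$. Given $z\in\H$ and an edge $e$, let $r_e$ be the distance from $z$ to $e$. Let $\theta_e$ be the direction at $z$ of the perpendicular to $e$, measured from any fixed direction. Put
$$
B_{\dot s}(z)=\Big|\sum_{e}\dot s(e)\kappa(r_e)\Big|
+\Big|\sum_{e}\dot s(e)\kappa(r_e)\tanh (r_e)\,e^{i\theta_e}\Big|
+\Big|\sum_{e}\dot s(e)\kappa(r_e)e^{2i\theta_e}\Big| .
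$$
The three sums are finite and involve only the edges within distance $1/3$ of $z$.

\vskip .2 cm
\noindent {\bf Theorem 2.} {\it Let $\tau$ be any locally finite ideal triangulation of $\H$. A function $\dot s:\tau\to\R$ is the infinitesimal shear function of a Zygmund vector field $V$ if and only if $B_{\dot s}$ is bounded. The norm of $V$ is comparable to $\sup B_{\dot s}$, with constants that depend only on $\kappa$.}
\vskip .2 cm

Theorem 1 is a special case (see Section 8). For positive weights there is no cancellation, and the condition is the boundedness that appears in Gardiner's infinitesimal earthquake theorem \cite{Ga}.

Next we replace boundedness by integrability. The {\it $p$-integrable Teichm\"uller space} $T_p$ consists of the quasisymmetric maps, modulo post-composition by M\"obius maps, that have a quasiconformal extension whose Beltrami coefficient is in $L^p$ for the hyperbolic area $dA$. The space $T_2$ is the Weil--Petersson Teichm\"uller space of Cui \cite{Cu} and Takhtajan--Teo \cite{TT}. We denote the tangent space to $T_p$ at the identity by $\cZ_p$. It is the Besov space $B^{1+1/p}_{p,p}$ modulo Killing fields, so that $\cZ_2$ is $H^{3/2}$.

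For $s:\tau\to\R$, let $\sigma(z,z')$ be the sum of $s$ over the edges that separate $z$ from $z'$. Define
\begin{equation}\label{eq:energy}
\|s\|_{\tau,p}^p=\iint_{d(z,z')\leq1}|\sigma(z,z')|^p\,dA(z)\,dA(z'),
\qquad \cS_p(\tau)=\{s:\|s\|_{\tau,p}<\infty\}.
\end{equation}

\vskip .2 cm
\noindent {\bf Theorem 3.} {\it Let $1<p<\infty$. For every locally finite ideal triangulation $\tau$, the map $V\mapsto\dot s_V$ is an isomorphism of $\cZ_p$ onto $\cS_p(\tau)$. Its norm and the norm of its inverse are bounded in terms of $p$ alone.}
\vskip .2 cm

The same linear space describes the homeomorphisms themselves.

\vskip .2 cm
\noindent {\bf Theorem 4.} {\it Let $1<p<\infty$. For every locally finite ideal triangulation $\tau$, the map $h\mapsto s_h$ is a real-analytic diffeomorphism of $T_p$ onto the whole Banach space $\cS_p(\tau)$.}
\vskip .2 cm

For the Farey tessellation the energy (\ref{eq:energy}) is comparable to a sum over fans.

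\vskip .2 cm
\noindent {\bf Theorem 5.} {\it Let $1<p<\infty$. A function $s:\F\to\R$ is the shear function of an element of $T_p$ if and only if
$$
E_p(s):=\sum_{v}\sum_{m\leq n}\frac{|s(e^v_m)+\cdots+s(e^v_n)|^p}{(n-m+1)^2}<\infty .
$$
Moreover, quasisymmetric maps $h_0,h_1$ satisfy $h_1\circ h_0^{-1}\in T_p$ if and only if $E_p(s_{h_1}-s_{h_0})<\infty$.}
\vskip .2 cm

The closest earlier result is due to \v Sari\'c, Wang and Wolfram \cite{SWW}. They proved that square summability of the diamond shears is sufficient for the Weil--Petersson property, that square summability of the shears is necessary, and that neither condition is a characterization. Theorem 5 with $p=2$ closes this gap. It can be viewed as a discrete counterpart of Shen's criterion $\log h'\in H^{1/2}$ \cite{Sh}. Combined with a formula from \cite{SWW}, it also shows that the Weil--Petersson symplectic form has constant coefficients in the Farey shears (Corollary \ref{cor:symp}).

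The range of $p$ in Theorem 3 cannot be enlarged (Remark \ref{rmk:ends}). We do not give a substitute for $p=1$, and we do not treat laminations that are not locally finite.

Several of our tools come from earlier work. The function $\sigma$ is Bonahon's shear cocycle, and summation by parts against the widths of thin triangles is his device \cite{Bo}. Bishop \cite{Bi} characterized Weil--Petersson maps by sums of local distortions, much as we use the function $\beta_V$ below. Proposition \ref{prop:inv} is modelled on the quasi-isometric description of Besov spaces by Bourdon and Pajot \cite{BP}. Complex shears were used to prove analyticity for bounded triangulations of infinite surfaces by \v Sari\'c and Whitney \cite{SW}.

\section{The spaces $\cZ_p$ and the tangent space to $T_p$}

We identify $\H$ with the unit disk, and pass to the upper half-plane when this is convenient. The closed hyperbolic disk with center $z$ and radius $R$ is $D(z,R)$. All $L^p$ norms on $\H$ refer to $dA$. Constants $C$ may depend on $p$, $\kappa$ and the radii in use, but never on the triangulation.

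For each $z$ choose a M\"obius self-map $A_z$ of the disk with $A_z(0)=z$. It carries the metric of $S^1$ to the {\it visual metric} from $z$. The visual length of a vector $u$ tangent to $S^1$ at $\xi$ satisfies $|u|_z\leq e^{d(z,z')}|u|_{z'}$, and
\begin{equation}\label{eq:ray}
|u|_z=e^{-d(z,z')}|u|_{z'}\quad\text{if $z'$ lies on the ray from $z$ to $\xi$.}
\end{equation}
Let $\g$ be the space of Killing fields, regarded as vector fields on $S^1$. In the half-plane they are the quadratic polynomials. For a continuous vector field $V$ on $S^1$ put
$$
|V|_z=\max_{\xi\in S^1}|V(\xi)|_z,\qquad \beta_V(z)=\min_{q\in\g}|V-q|_z .
$$
For $1<p\leq\infty$, let $\cZ_p$ be the space of fields $V$, modulo $\g$, with $\|V\|_{\cZ_p}:=\|\beta_V\|_p<\infty$. Lemma \ref{lem:belt} reconciles this definition with the introduction.

We call a function $\omega\geq0$ on $\H$ {\it tame} if $\omega(z)\leq e^{d(z,z')}\omega(z')$ for all $z,z'$. The function $\beta_V$ is tame. Averaging over $D(z,1)$ shows that a tame function satisfies
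\begin{equation}\label{eq:tame}
\|\omega\|_q\leq e\|\omega\|_p\qquad(p\leq q\leq\infty).
\end{equation}

\begin{lemma}\label{lem:schur}
The operator $\K f(z)=\int e^{-d(z,\zeta)}f(\zeta)\,dA(\zeta)$ is bounded on $L^p$ for $1<p<\infty$. If $f\geq0$, then $\K f$ is tame.
\end{lemma}

\begin{proof}
In the half-plane, with $y=\operatorname{Im}z$ and $\eta=\operatorname{Im}\zeta$, we have $e^{-d(z,\zeta)}\leq4y\eta/|z-\bar\zeta|^2$. Hence for $0<a<1$
$$
\K(y^a)\leq4\pi y\int_0^\infty\frac{\eta^{a-1}}{y+\eta}\,d\eta=C_ay^a .
$$
Apply Schur's test with $a=1/p$ and $a=1-1/p$. Tameness follows from the triangle inequality.
\end{proof}

A bounded Beltrami differential $\mu$ on the disk gives quasisymmetric maps $h^{t\mu}$ for small real $t$. Their derivative at $t=0$ is, modulo $\g$,
\begin{equation}\label{eq:Vmu}
V_\mu(\xi)=-\frac1\pi\int_{|\zeta|<1}\Big[\frac{\mu(\zeta)}{\zeta-\xi}+\frac{\xi^3\overline{\mu(\zeta)}}{1-\bar\zeta\xi}\Big]dx\,dy
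\end{equation}
(see \cite{Ah}). The fields $V_\mu$ are exactly the Zygmund fields, and the Zygmund norm is comparable to the least possible $\|\mu\|_\infty$ (see \cite{GS}, \cite{GL}). Let $\cB_p$ be the space of bounded differentials in $L^p$ that are {\it harmonic}, that is, of the form $(1-|z|^2)^2\overline{\varphi}$ with $\varphi$ holomorphic.

\begin{lemma}\label{lem:belt}
Let $1<p\leq\infty$. Then $\|V_\mu\|_{\cZ_p}\leq C\|\mu\|_p$. The map $\mu\mapsto V_\mu$ is an isomorphism of $\cB_p$ onto $\cZ_p$, and $\|\mu\|_\infty\leq C\|\mu\|_p$ on $\cB_p$. In particular $\cZ_\infty$ is the space of Zygmund vector fields.
\end{lemma}

\begin{proof}
By (\ref{eq:Vmu}), $\beta_{V_\mu}(0)\leq C\sup_\xi\int|\mu(\zeta)|\,|\zeta-\xi|^{-1}dx\,dy$. This is at most $C\|\mu\|_\infty$, and also at most $C\K|\mu|(0)$. By M\"obius invariance the same bounds hold at every point, and Lemma \ref{lem:schur} gives the first claim.

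Write $V=\sum c_n\xi^n\partial_\xi$ and $V^+(z)=\sum_{n\geq3}c_nz^n$. The function $V^+$ determines $V$ modulo $\g$. Expanding (\ref{eq:Vmu}) shows that a harmonic $\mu$ represents $V$ precisely when
\begin{equation}\label{eq:harm}
\mu=-\tfrac12(1-|z|^2)^2\,\overline{(V^+)'''}.
\end{equation}
This formula commutes with M\"obius maps, and $|\mu(0)|=3|c_3|\leq3\beta_V(0)$. So $|\mu|\leq3\beta_V$ everywhere. Together with (\ref{eq:tame}), this proves the remaining claims.
\end{proof}

Our vector fields will be built as limits of Killing fields.

\begin{lemma}\label{lem:limit}
Let $z\mapsto P_z\in\g$ be continuous, and suppose that $|P_z-P_{z'}|_z\leq\omega(z)$ whenever $d(z,z')\leq1$. Here $\omega\in L^p$ is tame and $1<p\leq\infty$. Then there is $W\in\cZ_p$ with $\|W\|_{\cZ_p}\leq C\|\omega\|_p$ such that $P_{w_n}(\xi)\to W(\xi)$ whenever $w_n\to\xi$ within bounded distance of a geodesic ray.
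\end{lemma}

\begin{proof}
Let $z_j$ be the point at distance $j$ from $z$ on the ray to $\xi$. By (\ref{eq:ray}),
$$|(P_{z_{j+1}}-P_{z_j})(\xi)|_z\leq e^{-j}\omega(z_j).$$
Since $\omega$ is bounded, $P_{z_j}(\xi)$ converges uniformly in $\xi$ to a continuous field $W$. Moving $z_j$ by a bounded distance changes $P_{z_j}(\xi)$ by $O(e^{-j})$. This gives the claim about $w_n$, and shows that $W$ does not depend on $z$. Finally,
$$\beta_W(z)\leq|W-P_z|_z\leq\sup_\xi\sum_j e^{-j}\omega(z_j).$$
The right side is at most $C\|\omega\|_\infty$. By tameness it is also at most $C\K\omega(z)$.
\end{proof}

We normalize the elements of $T_p$ to fix three points, and use the following facts from \cite[Sections 3 and 4]{WM}; see \cite{TT} for $p=2$. The space $T_p$ is a group and a connected complex Banach manifold. Its right translations are biholomorphic. The Ahlfors--Weill map $\mu\mapsto h^\mu$, for $\mu$ near $0$ in $\cB_p$, is a chart at the identity. Consequently $\mu\mapsto h^\mu\circ h$ is a chart at $h$.

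\section{Shears on an ideal triangulation}

For a counterclockwise quadruple $Q=(x_1,x_2,x_3,x_4)$ put
$$
cr(Q)=\frac{(x_3-x_2)(x_4-x_1)}{(x_2-x_1)(x_4-x_3)}.
$$
For $e\in\tau$, let $Q_e$ consist of the vertices of the two triangles adjacent to $e$, labelled so that $e=(x_2,x_4)$. Then $s_h(e)=s^\tau_h(e)=\log\big(cr(hQ_e)/cr(Q_e)\big)$. The image $h\tau$ is again a locally finite ideal triangulation, and we identify its edges with those of $\tau$. Thus
\begin{equation}\label{eq:cocycle}
s^\tau_{g\circ h}=s^\tau_h+s^{h\tau}_g .
\end{equation}
The vertices of $\tau$ are dense in $S^1$, so $s_h$ determines $h$ up to a M\"obius map. Writing $V[x,y]=(V(x)-V(y))/(x-y)$, the first variation of $s_h(e)$ is
$$
\dot s_V(e)=V[x_2,x_3]+V[x_4,x_1]-V[x_1,x_2]-V[x_3,x_4].
$$

We write $z_\Delta$ for the center of a triangle $\Delta$, and $\Delta(z)$ for the triangle containing $z$. The sum $\sigma(z,z')$ depends only on $\Delta(z)$ and $\Delta(z')$, and we also write it as a function of two triangles.

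Let $q_\Delta\in\g$ agree with $V$ at the vertices of $\Delta$. If $\Delta$ and $\Delta'$ share the side $e$, then
\begin{equation}\label{eq:jump}
q_{\Delta'}-q_\Delta=\dot s_V(e)X_e .
\end{equation}
Here $X_e\in\g$ is the unit speed translation along $e$, to the left as seen from $\Delta$. To check this, take $x_4=\infty$, in which case $X_e=x-x_2$.

Conversely, let $\dot s:\tau\to\R$ be arbitrary. The dual graph of $\tau$ is a tree, so (\ref{eq:jump}) with $\dot s$ in place of $\dot s_V$ has a solution $\{q_\Delta\}$. Since $X_e$ vanishes at the endpoints of $e$, all triangles with a given vertex $v$ have the same value $q_\Delta(v)=:V_0(v)$. A continuous field that agrees with $V_0$ at all vertices has infinitesimal shear function $\dot s$. Such a field is determined by $\dot s$ modulo $\g$.

\begin{lemma}\label{lem:vertex}
For each vertex $v$ there are points $w_n\to v$, within bounded distance of a ray, such that every edge meeting $D(w_n,1/3)$ ends at $v$.
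\end{lemma}

\begin{proof}
Take $v=\infty$, with consecutive edges $(x_n,\infty)$, where $0=x_0<x_1<\cdots$. Local finiteness forces $x_n\to\infty$. The triangles $(x_j,x_{j+1},\infty)$ with $0\leq j<n$ cover the region $\{0<x<x_n,\ y>x_n/2\}$, and their third sides avoid it. This region contains $D(w_n,1/3)$ for $w_n=x_n(1/2+i)$.
\end{proof}

\begin{lemma}\label{lem:thin}
For each $R$ there are $R'\geq R$ and $C$ with the following property. Suppose that the sides $e=(a,v)$ and $e'=(a',v)$ of an ideal triangle $\Delta$ both meet $D(z,R)$. Orient both towards $v$, or both away from $v$. Then $|X_e-X_{e'}|_z$ and the visual distance between $a$ and $a'$ from $z$ are at most $C\operatorname{area}(\Delta\cap D(z,R'))$.
\end{lemma}

\begin{proof}
Take $v=\infty$ and $z=i$. Then $|a|,|a'|\leq\sinh R$, and both quantities are $O(|a-a'|)$. The triangle contains the rectangle $[a,a']\times[e^R,e^R+1]$, which lies in a fixed disk about $i$.
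\end{proof}

\section{Shear parametrization of Zygmund vector fields}

The necessity in Theorem 2 follows from an estimate for smooth test functions.

\begin{proposition}\label{prop:test}
Let $\psi$ be a smooth compactly supported function on the space of geodesics. There is $C_\psi$ such that, for every $\tau$ and every continuous $V$,
$$
\Big|\sum_{e\in\tau}\dot s_V(e)\psi(e)\Big|\leq C_\psi\,\beta_V(0).
$$
\end{proposition}

\begin{proof}
By a partition of unity we may assume that $\psi$ is supported in the interior of $I\times J$, where $I$ and $J$ are disjoint closed arcs. Choose an affine coordinate in which they are bounded intervals. After subtracting a Killing field and scaling, we may assume $|V|_0\leq1$. Then $V$ is bounded on $I\cup J$ by a constant independent of $V$.

List the edges in $I\times J$ in order as $e_i=(a_i,b_i)$, $1\leq i\leq n$. The sequences $a_i$ and $b_i$ are monotone. Any edge separating two of these edges also lies in $I\times J$. Hence $e_i$ and $e_{i+1}$ are sides of one triangle $\Delta_i$. Let $\Delta_0$ and $\Delta_n$ be the remaining triangles adjacent to $e_1$ and $e_n$. Their third vertices lie outside $I\cup J$.

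Let $c_i$ be the coefficient of $x^2$ in $q_{\Delta_i}$. By (\ref{eq:jump}), $\dot s_V(e_i)=\pm(c_i-c_{i-1})(a_i-b_i)$, with a sign independent of $i$. Put $\Psi(a,b)=(a-b)\psi(a,b)$. Up to sign, the sum to be estimated is
$$
c_n\Psi(e_n)-c_0\Psi(e_1)-\sum_{i=1}^{n-1}c_i\big(\Psi(e_{i+1})-\Psi(e_i)\big).
$$
If $\Psi(e_1)\neq0$, the three vertices of $\Delta_0$ are a definite distance apart on $S^1$, so $c_0=O(1)$. The same applies to $c_n$.

If $b_{i+1}=b_i$, then $c_i=(V[a_i,a_{i+1}]-V[a_{i+1},b_i])/(a_i-b_i)$. There is a symmetric formula if $a_{i+1}=a_i$. In both cases Taylor's formula and the boundedness of $V$ give
\begin{multline*}
c_i\big(\Psi(e_{i+1})-\Psi(e_i)\big)=\big(V(a_{i+1})-V(a_i)\big)\frac{\partial_a\Psi(e_i)}{a_i-b_i}
+\big(V(b_{i+1})-V(b_i)\big)\frac{\partial_b\Psi(e_i)}{b_i-a_i}\\
+O\big(|a_{i+1}-a_i|+|b_{i+1}-b_i|\big).
\end{multline*}
The error terms have bounded sum by monotonicity. The two fractions are Lipschitz functions of $(a_i,b_i)$, so they have bounded total variation in $i$. A summation by parts therefore bounds the sums of the first two terms.
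\end{proof}

\begin{proof}[Proof of Theorem 2]
Oriented geodesics are smoothly parametrized by $(r,\theta)$, where the distance $r$ from $0$ is given a sign. Reversing the orientation gives $(-r,\theta+\pi)$. So the three weights in $B_{\dot s}(0)$ are smooth compactly supported functions of the unoriented geodesic. Proposition \ref{prop:test}, applied to $A_z^{-1}\tau$, gives $B_{\dot s_V}(z)\leq C\beta_V(z)$. This proves necessity.

Now suppose that $B_{\dot s}\leq M$, and let $\{q_\Delta\}$ solve (\ref{eq:jump}). Fix a triangle $\Delta_0$ and orient every $X_e$ to the left as seen from $\Delta_0$. Let $\delta_e$ be the signed distance to $e$, negative on the side of $\Delta_0$. Put $\chi(r)=c\int_{-\infty}^r\kappa(t)/\cosh t\,dt$, with $c$ chosen so that $\chi(+\infty)=1$. Define
$$
P_z=q_{\Delta_0}+\sum_e\dot s(e)\,\chi(\delta_e(z))\,X_e .
$$
The sum is locally finite. If $\chi$ is replaced by the indicator function of $(0,\infty)$, it gives $q_{\Delta(z)}$. Hence $P_z-q_{\Delta(z)}$ is a combination of the fields $X_e$ for the edges that meet $D(z,1/3)$. For the points of Lemma \ref{lem:vertex} it follows that $P_{w_n}(v)=V_0(v)$.

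To differentiate $P$ at a point, move that point to $0$. Choose the coordinates $(r,\theta)$ of $e$ so that $\delta_e$ increases in the direction $\theta$. In the angular coordinate $\phi$ on $S^1$,
$$X_e=(\cosh r\cos(\phi-\theta)-\sinh r)\,\partial_\phi .$$
The derivative of $P$ along the unit vector with direction $\alpha$ is therefore
$$
c\sum_e\dot s(e)\kappa(r_e)\cos(\alpha-\theta_e)\big(\cos(\phi-\theta_e)-\tanh r_e\big)\,\partial_\phi .
$$
Since $2\cos(\alpha-\theta)\cos(\phi-\theta)=\cos(\alpha-\phi)+\cos(\alpha+\phi-2\theta)$, its norm is at most $cB_{\dot s}(0)$. Thus $|P_z-P_{z'}|_z\leq CM$ for $d(z,z')\leq1$.

Lemma \ref{lem:limit} gives a Zygmund field $W$ of norm at most $CM$. At every vertex, $W(v)=\lim P_{w_n}(v)=V_0(v)$. So $\dot s_W=\dot s$.
\end{proof}

\section{Recovering a vector field from shears of finite energy}

From now on $1<p<\infty$, unless stated otherwise. The norm (\ref{eq:energy}) is a weighted $\ell^p$ norm of the numbers $\sigma(\Delta,\Delta')$, and adjacent triangles have positive weight. So evaluation at an edge is continuous, and $\cS_p(\tau)$ is complete.

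The radius $1$ in (\ref{eq:energy}) plays no special role. If $w$ is the midpoint of $[z,z']$, then $\sigma(z,z')=\sigma(z,w)+\sigma(w,z')$ almost everywhere. In polar coordinates about $z$, the map $z'\mapsto w$ changes area by a bounded factor when $d(z,z')$ is bounded. The same holds with $z$ and $z'$ exchanged. Repeated halving gives
\begin{equation}\label{eq:radius}
\iint_{d(z,z')\leq R}|\sigma|^p\,dA\,dA\leq C_R\|s\|_{\tau,p}^p .
\end{equation}

\begin{proposition}\label{prop:suff}
Every $\dot s\in\cS_p(\tau)$ is the infinitesimal shear function of some $W\in\cZ_p$, and $\|W\|_{\cZ_p}\leq C\|\dot s\|_{\tau,p}$.
\end{proposition}

\begin{proof}
Let $\{q_\Delta\}$ solve (\ref{eq:jump}), and let $P_z$ be the mean of $q_{\Delta(\zeta)}$ over $\zeta\in D(z,1/3)$. Again $P_{w_n}(v)=V_0(v)$ for the points of Lemma \ref{lem:vertex}.

Take $\zeta,\zeta'\in D(z,2)$. Suppose that the segment between them passes through $\Delta_0,\dots,\Delta_n$, crossing the edges $e_1,\dots,e_n$. Put $u_i=\sigma(\Delta_0,\Delta_i)$. Then
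$$
q_{\Delta_n}-q_{\Delta_0}=\sum_{i=1}^n(u_i-u_{i-1})X_{e_i}=u_nX_{e_n}-\sum_{i=1}^{n-1}u_i(X_{e_{i+1}}-X_{e_i}).
$$
By Lemma \ref{lem:thin}, there is an absolute $R$ such that
$$
|q_{\Delta(\zeta')}-q_{\Delta(\zeta)}|_z\leq C|\sigma(\zeta,\zeta')|+C\int_{D(z,R)}|\sigma(\zeta,\eta)|\,dA(\eta).
$$
Let $m_R(z)$ be the integral of $|\sigma|$ over $D(z,R)\times D(z,R)$. Averaging in $\zeta$ and $\zeta'$ gives
$$|P_z-P_{z'}|_z\leq Cm_R(z)\leq C\,\K m_{R+1}(z)\qquad\text{for }d(z,z')\leq1.$$
H\"older's inequality and (\ref{eq:radius}) give $\|m_{R+1}\|_p\leq C\|\dot s\|_{\tau,p}$. Now apply Lemmas \ref{lem:schur} and \ref{lem:limit}. The resulting field $W$ agrees with $V_0$ at the vertices.
\end{proof}

\section{Complex shears and quasisymmetric invariance}

For a tame function $\omega$, a triangle $\Delta$ and a point $z$, put
$$
\rho_\omega(\Delta,z)=\omega(z)+\int_{[z_\Delta,z]}\omega\,d\ell,\qquad \rho_\omega(z)=\rho_\omega(\Delta(z),z),
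$$
where $d\ell$ is hyperbolic arc length. Moving $z$ by a bounded distance changes $\rho_\omega(\Delta,z)$ by a bounded factor.

\begin{lemma}\label{lem:hardy}
There is an absolute $C$ such that $\|\rho_\omega\|_q\leq Cq\|\omega\|_q$ for every tame $\omega$ and $1\leq q<\infty$.
\end{lemma}

\begin{proof}
We argue in one triangle at a time. The triangle is the union of a compact part, where $\rho_\omega\leq C\omega$, and three copies of $\{x+ie^r:0\leq x\leq1,\ r\geq0\}$. On each copy $dA=e^{-r}dx\,dr$, and
$$
\rho_\omega(x+ie^r)\leq C\omega(x+ie^r)+C\int_0^r\omega(x+ie^t)\,dt .
$$
By Young's inequality, $f\mapsto\int_0^rf$ has norm at most $q$ on $L^q(e^{-r}dr)$.
\end{proof}

Let $\mu$ be a Beltrami coefficient on the whole sphere, and let $F^\mu$ be the corresponding quasiconformal map. On the disk put $\mu^\sharp(\zeta)=|\mu(\zeta)|+|\mu(1/\bar\zeta)|$, and set $\|\mu\|_*=\|\mu\|_\infty+\|\mu^\sharp\|_p$. Define
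$$
s^\mu(e)=\log\big(cr(F^\mu Q_e)/cr(Q_e)\big),
$$
using the branch that is continuous in $\mu$ and vanishes at $\mu=0$. It is holomorphic in $\mu$ by the Ahlfors--Bers theorem. When $\mu$ is symmetric in $S^1$, it is the shear function of $h^\mu$. We write $\sigma^\mu$ for the corresponding sums.

\begin{proposition}\label{prop:complex}
For each $R$ there are $\epsilon>0$, $R'$ and $C$ with the following property. Let $\|\mu\|_*<\epsilon$ and $\omega=\K\mu^\sharp$. If the triangles $\Delta$ and $\Delta'$ meet $D(z,R)$, then
\begin{equation}\label{eq:complex}
|\sigma^\mu(\Delta,\Delta')|\leq C\rho_\omega(\Delta,z)+C\rho_\omega(\Delta',z)+C\int_{D(z,R')}\big(e^{C\rho_\omega}-1\big)\,dA .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:schur} and (\ref{eq:tame}), $\omega\leq C\epsilon$ everywhere. We take $\epsilon$ as small as needed and write $F=F^\mu$.

\vskip .1 cm
{\it Step 1. For each $z$ there is a M\"obius map $M_z$ such that $G_z=M_z\circ F\circ A_z$ satisfies $|G_z(\xi)-\xi|\leq C\omega(z)$ on $S^1$.}

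By invariance we may take $z=0$. Let $Q\subset S^1$ be four points with mutual distances at least $1/10$. Let $\varphi_Q$ be a quadratic differential with simple poles at $Q$ and $\int|\varphi_Q|=1$; it is unique up to a unimodular factor. The Reich--Strebel inequality \cite[Chapter 4]{GL} implies that the extremal dilatation $K_0$ of the class of $F$ relative to $Q$ satisfies
$$
K_0\leq\int_{\C}\frac{1+|\mu|}{1-|\mu|}\,|\varphi_Q| .
$$
The measure $|\varphi_Q|$ is symmetric in $S^1$, and its density in the disk is at most $C/(1-|\zeta|)$. Hence $K_0\leq1+C\omega(0)$. The hyperbolic distance between $cr(Q)$ and $cr(FQ)$ in $\C\setminus\{0,-1\}$ is at most $\log K_0$. Therefore
\begin{equation}\label{eq:crsmall}
|cr(FQ)-cr(Q)|\leq C\omega(0).
\end{equation}

Choose $M_0$ so that $G_0$ fixes $1,i,-1$. Then (\ref{eq:crsmall}) proves the claim at the points $\xi$ whose distance from these three is at least $1/10$. This includes $e^{i\pi/4}$, $ie^{i\pi/4}$ and $-e^{i\pi/4}$. Applying (\ref{eq:crsmall}) again, with these as reference points, covers the remaining $\xi$.

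\vskip .1 cm
{\it Step 2.} For distinct $\xi,\eta\in S^1$ put $\Lambda_z(A_z\xi,A_z\eta)=\log G_z[\xi,\eta]$. The space of such pairs retracts onto the antipodal pairs, where $G_z[\xi,\eta]$ is close to $1$. We use the continuous branch that is small there. It is symmetric, so $\Lambda_z$ is a function on geodesics. By Step 1,
\begin{equation}\label{eq:near}
|\Lambda_z(e)|\leq C\omega(z)\quad\text{if $e$ meets $D(z,R+1)$.}
\end{equation}
We claim that, for every triangle $\Delta$ and every $z$,
\begin{equation}\label{eq:side}
|\Lambda_z(e)|\leq C\rho_\omega(\Delta,z)\quad\text{for each side $e$ of $\Delta$.}
\end{equation}

Let $d(z,z')\leq1$, and put $A=A_{z'}^{-1}A_z$ and $N=M_{z'}M_z^{-1}$. Then $N\circ G_z=G_{z'}\circ A$, and $A$ ranges over a compact set. Evaluating at three points shows that $N$ is within $O(\omega(z))$ of $A$ in $PSL_2(\C)$. A M\"obius map with bottom row $(c,d)$ and determinant $1$ has divided difference $1/((c\xi+d)(c\eta+d))$. Hence, uniformly over all geodesics,
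$$
\exp(\Lambda_{z'}-\Lambda_z)=\frac{N[G_z\xi,G_z\eta]}{A[\xi,\eta]}=1+O(\omega(z)).
$$
By continuity and (\ref{eq:near}), $|\Lambda_{z'}-\Lambda_z|\leq C\omega(z)$. Now (\ref{eq:near}) at $z_\Delta$, followed by steps of length at most $1$ along $[z_\Delta,z]$, proves (\ref{eq:side}).

\vskip .1 cm
{\it Step 3.} Write $\Lambda=\Lambda_z$ and $G=G_z$. For every counterclockwise quadruple $Q$,
$$
\log\frac{cr(FQ)}{cr(Q)}=\Lambda(x_2,x_3)+\Lambda(x_4,x_1)-\Lambda(x_1,x_2)-\Lambda(x_3,x_4).
$$
Indeed, the two sides are logarithms of the same function and are continuous in $Q$. Both are small at $Q=A_z(1,i,-1,-i)$, the left side by (\ref{eq:crsmall}) applied to $t\mu$ for $0\leq t\leq1$.

For a side $e$ of a triangle $\Delta$, let $\lambda(\Delta,e)=\Lambda(e^+)-\Lambda(e^-)$. Here $e^+$ and $e^-$ are the next and the previous side in counterclockwise order. Then $s^\mu(e)$ is the sum of $\lambda(\cdot,e)$ over the two triangles adjacent to $e$. Also, the three values of $\lambda$ in one triangle add up to zero.

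Let $\Delta=\Delta_0,\dots,\Delta_n=\Delta'$ be the chain of triangles from $\Delta$ to $\Delta'$, separated by $e_1,\dots,e_n$. The last two facts give
$$
\sigma^\mu(\Delta,\Delta')=\lambda(\Delta_0,e_1)+\lambda(\Delta_n,e_n)+\sum_{i=1}^{n-1}\pm\big(\Lambda(e_{i+1})-\Lambda(e_i)\big).
$$
The first two terms are bounded by (\ref{eq:side}).

All the $e_i$ meet $D(z,R)$. Write $e_i=A_z(\xi,v)$ and $e_{i+1}=A_z(\xi',v)$. Then $|\xi'-v|\geq1/C$, and
$$
G[\xi',v]-G[\xi,v]=\frac{\xi'-\xi}{\xi'-v}\big(G[\xi,\xi']-G[\xi,v]\big).
$$
Using (\ref{eq:near}) on the left, (\ref{eq:side}) on the right, and then Lemma \ref{lem:thin}, we obtain
$$
|\Lambda(e_{i+1})-\Lambda(e_i)|\leq C|\xi'-\xi|\big(e^{C\rho_\omega(\Delta_i,z)}-1\big)\leq C\int_{\Delta_i\cap D(z,R')}\big(e^{C\rho_\omega}-1\big)dA .
$$
Summing over $i$ proves (\ref{eq:complex}).
\end{proof}

\begin{corollary}\label{cor:holo}
There are $\epsilon>0$ and $C$, depending only on $p$, such that $\mu\mapsto s^\mu$ maps $\{\|\mu\|_*<\epsilon\}$ holomorphically into the ball of radius $C$ in the complexification of $\cS_p(\tau)$.
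\end{corollary}

\begin{proof}
By Lemma \ref{lem:hardy} and (\ref{eq:tame}),
$$
\|e^{C\rho_\omega}-1\|_p\leq\sum_{n\geq1}\frac{C^n}{n!}\|\rho_\omega\|_{np}^n\leq\sum_{n\geq1}\frac{(C'n\|\omega\|_p)^n}{n!}.
$$
This is at most $1$ when $\epsilon$ is small. So (\ref{eq:complex}) with $R=1$ bounds $\|s^\mu\|_{\tau,p}$. A bounded map into a weighted $\ell^p$ space with holomorphic coordinates is holomorphic.
\end{proof}

Say that a tame function $\omega$ {\it controls $s$ at radius $R$} if
$$
|\sigma(\Delta,\Delta')|\leq\rho_\omega(\Delta,z)+\rho_\omega(\Delta',z)
$$
for every $z$ and all triangles $\Delta,\Delta'$ meeting $D(z,R)$. By Lemma \ref{lem:hardy},
\begin{equation}\label{eq:control}
\|s\|_{\tau,p}\leq C\|\omega\|_p\quad\text{if $\omega$ controls $s$ at radius $1$.}
\end{equation}

\begin{lemma}\label{lem:control}
For $V\in\cZ_p$ and any $R$, the function $\dot s_V$ is controlled at radius $R$ by a tame $\omega_1$ with $\|\omega_1\|_p\leq C_R\|V\|_{\cZ_p}$.
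\end{lemma}

\begin{proof}
Write $V=V_\mu$ with $\mu\in\cB_p$, and extend $\mu$ symmetrically to the sphere. Apply (\ref{eq:complex}) to $t\mu$, divide by $t$, and let $t\to0^+$. Since $\rho_\omega$ is locally bounded, the last term tends to a constant times $\int_{D(z,R')}\rho_\omega\,dA$, which is at most $C\K\rho_\omega(z)$. So $\omega_1=C(\omega+\K\rho_\omega)$ controls $\dot s_V$. Its norm is bounded by Lemmas \ref{lem:schur}, \ref{lem:belt} and \ref{lem:hardy}.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Lemma \ref{lem:control} and (\ref{eq:control}) show that $V\mapsto\dot s_V$ is bounded. It is injective because the vertices are dense. Proposition \ref{prop:suff} provides a bounded inverse.
\end{proof}

\begin{proposition}\label{prop:inv}
If $h$ has a $K$-quasiconformal extension, then $\cS_p(h\tau)=\cS_p(\tau)$, and $\|s\|_{h\tau,p}\leq C(K,p)\|s\|_{\tau,p}$.
\end{proposition}

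\begin{proof}
The map $h$ has an extension $f$ that is bi-Lipschitz in the hyperbolic metric, with a constant depending only on $K$ \cite{DE}. By the Morse lemma, $f$ carries geodesics, ideal triangles and their centers to within a bounded distance of the corresponding straight objects. In particular there is $R=R(K)$ such that $\Delta$ meets $D(z,R)$ whenever $h\Delta$ meets $D(f(z),1)$.

Let $s\in\cS_p(\tau)$. By Proposition \ref{prop:suff} and Lemma \ref{lem:control}, it is controlled on $\tau$ at radius $R$ by some $\omega$ with $\|\omega\|_p\leq C\|s\|_{\tau,p}$. Put $\omega'=\K(\omega\circ f^{-1})$. Then $\|\omega'\|_p\leq C\|\omega\|_p$ and $\omega\leq C\,\omega'\circ f$.

The bi-Lipschitz arc $f([z_\Delta,z])$ stays within a bounded distance of $[z_{h\Delta},f(z)]$. Hence $\rho_\omega(\Delta,z)\leq C\rho_{\omega'}(h\Delta,f(z))$. The sums $\sigma$ are the same for $\tau$ and $h\tau$, so $C\omega'$ controls $s$ on $h\tau$ at radius $1$. The inequality follows from (\ref{eq:control}). Applying it to $h^{-1}$ gives the equality of the two spaces.
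\end{proof}

\section{The Teichm\"uller space $T_p$ in shear coordinates}

\begin{lemma}\label{lem:dense}
The finitely supported elements of $\cS_p(\tau)$ are dense in $\cS_p(\tau)$.
\end{lemma}

\begin{proof}
By Theorem 3 we may work in $\cZ_p$. Truncating $\mu$ to compact sets in Lemma \ref{lem:belt} shows that smooth fields are dense. So let $V=f(\phi)\partial_\phi$ be smooth.

The measure $m=(f'''+f')\,d\phi$ annihilates $1$, $\cos\phi$ and $\sin\phi$. Take Riemann sums for $m$ with nodes at vertices of $\tau$. Restore these three conditions by adding masses, which tend to zero, at three fixed vertices. This gives finitely supported measures $m_n$, of bounded total variation, that converge weakly to $m$. Solve $f_n'''+f_n'=m_n$ and put $V_n=f_n\partial_\phi$.

By (\ref{eq:harm}), the harmonic differential of $V_n$ is
$$
\mu_n=\tfrac12(1-|z|^2)^2\,\overline{\textstyle\sum_{k\geq2}\widehat m_n(k)z^{k-2}} .
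$$
These converge pointwise to the harmonic differential of $V$. They are dominated by $C(1-|z|)$, which is in $L^p$ because $p>1$. Hence $V_n\to V$ in $\cZ_p$.

Finally, $V_n$ is a Killing field between consecutive atoms of $m_n$. Choose a finite polygon made of triangles of $\tau$ that has all these atoms among its vertices. Then $\dot s_{V_n}$ vanishes on every edge outside the closed polygon.
\end{proof}

\begin{proof}[Proof of Theorem 4]
For $\mu$ near $0$ in $\cB_p$, put $\Phi_\tau(\mu)=s^\tau_{h^\mu}$. By Corollary \ref{cor:holo} and Cauchy's estimates, $\Phi_\tau$ is real-analytic on a ball, and its radius and the bound on the second derivative are independent of $\tau$. The derivative at $0$ is $\mu\mapsto\dot s_{V_\mu}$. By Theorem 3 it is invertible, with bounds independent of $\tau$. The inverse function theorem gives $\epsilon_1=\epsilon_1(p)>0$ such that:

\vskip .1 cm
$(*)$ {\it for every $\tau$, the map $\Phi_\tau$ is a real-analytic diffeomorphism from a neighborhood of $0$ onto the open ball of radius $\epsilon_1$ in $\cS_p(\tau)$.}
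\vskip .1 cm

Let $h\in T_p$. By (\ref{eq:cocycle}), in the chart $\mu\mapsto h^\mu\circ h$ the shear map is $s_h+\Phi_{h\tau}(\mu)$. By Proposition \ref{prop:inv}, $\cS_p(h\tau)=\cS_p(\tau)$ with equivalent norms. Hence the set of $h$ with $s_h\in\cS_p(\tau)$ is open, and so is its complement. This set contains the identity, so it is all of $T_p$. By $(*)$, the shear map is a local real-analytic diffeomorphism. We already know that it is injective.

It remains to prove surjectivity. Given $s\in\cS_p(\tau)$, use Lemma \ref{lem:dense} to write $s=s'+s''$. Here $\|s'\|_{\tau,p}<\epsilon_1$, and $s''\in\cS_p(\tau)$ has finite support. By $(*)$, $s'=s_{g_0}$ for some $g_0\in T_p$.

An elementary earthquake along an edge is conjugate to the map that equals $x$ for $x\leq0$ and $e^ax$ for $x\geq0$. It adds $a$ to the shear of that edge and changes no other shear. It has a quasiconformal extension whose dilatation is bounded in terms of $|a|$. Following $g_0$ by finitely many such maps, we obtain normalized quasisymmetric maps $g_t$, $0\leq t\leq1$, with shear functions $s'+ts''$ and uniformly bounded dilatations.

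By Proposition \ref{prop:inv}, there is an integer $N$ with $\|s''/N\|_{g_t\tau,p}<\epsilon_1$ for all $t$. The map $g_{(j+1)/N}\circ g_{j/N}^{-1}$ has shear function $s''/N$ on the triangulation $g_{j/N}\tau$. By $(*)$ it belongs to $T_p$. Since $T_p$ is a group, $g_1\in T_p$, and $s_{g_1}=s$.
\end{proof}

\section{The Farey tessellation}

Two edges of $\F$ without a common endpoint are at distance at least $\operatorname{arccosh}3>1$. Indeed, they can be moved to $(0,\infty)$ and $(a/b,c/d)$, with positive integers satisfying $bc-ad=1$. The hyperbolic cosine of their distance is then $bc+ad\geq3$. A segment cannot cross all three sides of a triangle. So the edges crossed by a segment of length at most $1$ are consecutive edges of one fan.

\begin{proof}[Proof of Theorem 5]
Move the tip of a fan to $\infty$, so that its edges are $(n,\infty)$, $n\in\Z$. Consider two of its triangles that are separated by $k$ edges. We claim that the pairs of points at distance at most $1$, one in each triangle, have measure comparable to $k^{-2}$.

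For $k=1$ the measure is a positive constant. For $k\geq2$, both points have height $y\geq k/C$. Given the first point, the second ranges over a set of area $O(1/y)$. So the measure is at most $C\int_{k/C}^\infty y^{-3}dy=O(k^{-2})$. The pairs with both heights in $[10k,11k]$ give the matching lower bound.

Each edge lies in two fans, and each longer block of edges lies in one. It follows that
\begin{equation}\label{eq:farey}
\|s\|_{\F,p}^p\asymp E_p(s).
\end{equation}
The first assertion now follows from Theorem 4. For the second, $h_1\circ h_0^{-1}$ has shear function $s_{h_1}-s_{h_0}$ on $h_0\F$. Apply Theorem 4 to $h_0\F$, and then Proposition \ref{prop:inv}.
\end{proof}

\begin{remark}
We explain how Theorem 2 yields Theorem 1. In the fan at $\infty$, let $L$ be piecewise linear with slope jumps $\dot s(e_n^\infty)$ at the integers $n$. The sum in (\ref{eq:fan}) equals $(L(m+k)-2L(m)+L(m-k))/k$. If $\dot s=\dot s_V$ and $V$ vanishes at $\infty$, then $L$ may be taken to agree with $V$ on $\Z$, so (\ref{eq:fan}) is necessary.

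Conversely, assume (\ref{eq:fan}). The inradius of an ideal triangle exceeds $1/3$, so the edges meeting $D(z,1/3)$ lie in one fan. Move its tip to $\infty$ and write $z=x+iy$. The three sums in $B_{\dot s}(z)$ then have the form $\sum_n\dot s(e^\infty_n)\psi((n-x)/y)$, for fixed functions $\psi\in C_c^\infty(\R)$. For $y\leq1$ they are bounded, by the case $k=1$ of (\ref{eq:fan}). For $y\geq1$ they equal $y^{-2}\int\psi''((t-x)/y)L(t)\,dt$. Repeated bisection shows that $L$ is within $O(y)$ of an affine function on the support of the integrand. Hence $B_{\dot s}$ is bounded.
\end{remark}

\begin{remark}\label{rmk:ends}
Theorem 3 fails at both endpoints, already for $\F$. For $p=\infty$, the Zygmund field $x\log|x|$ has unbounded partial sums of shears in the fan at $\infty$.

For $p=1$, the tangent space consists of the fields $V_\mu$ with $\mu\in L^1\cap L^\infty$, and (\ref{eq:farey}) still holds. Take a nonzero $V\in C_c^\infty(\R)$. By (\ref{eq:harm}), it and its dilates $YV(x/Y)$ are represented by differentials with the same finite $L^1$ and $L^\infty$ norms. On an interval of length comparable to $Y$, any $k$ consecutive shears of the dilate in the fan at $\infty$ have a sum of modulus at least $k/(CY)$. So $E_1\geq C^{-1}\log Y$ for large $Y$. By the closed graph theorem, some $\mu\in L^1\cap L^\infty$ has $E_1(\dot s_{V_\mu})=\infty$.
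\end{remark}

\begin{corollary}\label{cor:symp}
The map $h\mapsto s_h$ carries the Weil--Petersson symplectic form on $T_2$ to a constant form on the Hilbert space $\cS_2(\F)$.
\end{corollary}

\begin{proof}
Let $\mathcal D$ be the space of finitely supported elements of $\cS_2(\F)$. Finiteness of $E_2$ forces them to have zero sum in every fan. By \cite{SWW}, they are therefore finite combinations of diamond shears. It is also proved in \cite{SWW} that, at a point of $\mathcal D$, the symplectic pairing of $\dot s_1,\dot s_2\in\mathcal D$ is $\sum_e\dot\vartheta_1(e)\dot s_2(e)$, where $\dot\vartheta_1$ denotes the diamond coordinates of $\dot s_1$. This expression does not depend on the point.

By \cite{TT} and Theorem 4, the symplectic form is a continuous field of bounded bilinear forms on $\cS_2(\F)$. Since $\mathcal D$ is dense by Lemma \ref{lem:dense}, this field is constant.
\end{proof}

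\end{document}
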